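# Positive hyperfine splittings of heavy baryons in lattice QCD at any gauge coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice simulations place the spin-3/2 charmed baryons above their spin-1/2 partners. This ordering is proved here for sufficiently heavy valence quarks with a clover term, in any finite spatial volume, at every gauge coupling and for all ratios of the valence masses. The gluon action may be improved and the sea quarks may be light. The quark model hyperfine formula is derived with a controlled relative error and a coefficient which is bounded away from zero uniformly in the volume. It does not depend on the interpolating operators, and it holds for both D234 and NRQCD quarks. Physical valence masses are not shown to lie in the range covered.

---

The sign of the hyperfine splittings of charmed baryons was once in doubt in lattice QCD. The UKQCD collaboration obtained negative central values [1]. Woloshyn [2] then found positive splittings in a quenched simulation at one coupling, and checked numerically that they survive a change of baryon operators and of the charm quark action. Later work confirmed the sign at other lattice spacings [3] and with dynamical quarks [4], and the masses now agree with experiment to about 1% [5].

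Much less has been derived from the action. The quark model obtains the sign from one-gluon exchange [6]. The usual QCD inequalities [7] do not order baryon spins, and an attempt to extend them [8] had to assume a form for the quark propagator. The closest rigorous result known to us is that of Faria da Veiga and O'Carroll [9]. They proved that the decuplet lies above the octet, by an amount of order $\kappa^6$, for degenerate unimproved Wilson quarks with $\beta\ll\kappa\ll1$. Both heavy quarks and very strong coupling are needed there.

In this work the restriction on the coupling is removed for improved quarks, and the flavours need not be degenerate. The gauge field is not expanded at all. It is treated as a one-dimensional system in the time direction by Ruelle's transfer operator method [10], and only the spatial and clover terms of the valence action are taken to be small. The spin-spin force is then given by a chromomagnetic correlator, as in the formal expansion of Eichten and Feinberg [11]. We show that the expansion converges and that this correlator is a strictly positive variance. Reflection positivity, which improved actions lack, is not required.

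We use lattice units, a periodic spatial lattice of side $L\ge4$, and infinite time. The SU(3) links have weight $e^{-S}$ with

$$S=\sum_z\sum_{n\ge1}\phi_{z,n},\qquad |\phi_{z,n}|\le C_0r^n,\qquad r<1. \tag{1}$$

Here $\phi_{z,n}$ is a real, continuous, gauge invariant function of the links within distance $n$ of the site $z$. The family is covariant under translations and cubic rotations. The constants $C_0$ and $r$ do not depend on $L$, and $C_0$ may be arbitrarily large.

Every plaquette or improved gluon action has this form, at any coupling and anisotropy. So do staggered sea quarks and degenerate twisted-mass doublets of any mass $m>0$. Their weight is a power of $\det Q$, where $Q$ has finite range and $m^2\le Q\le Q_{\max}$, and

$$-\ln\det Q=\text{const}+\sum_{z,n}\frac1n\,{\rm tr}\,(1-Q/Q_{\max})^n(z,z).$$

We start with open time boundaries and set the temporal links to one. The spatial links at time $t$ are denoted by $X_t$. The interaction across any cut in time is bounded, so the infinite-time Gibbs state $\langle\cdot\rangle$ is unique [12]. It is therefore invariant under translations, cubic rotations and time-independent gauge transformations.

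Each valence flavour has a Dirac matrix

$$D=P_+\,p(T)+P_-\,p(T^{-1})+\epsilon V,\qquad p(z)=(1-\lambda z)(1-\lambda\nu z), \tag{2}$$

where $P_\pm=(1\pm\gamma_4)/2$, $(T\psi)(t)=\psi(t-1)$, $0<\lambda<1$ and $-1<\nu<1$. The operator $V$ contains the spatial hopping and clover terms. It is bounded, covariant and of finite range. It acts within each time slice $t$ and depends only on $X_{t-1},X_t,X_{t+1}$. Its on-site block between upper components is

$$V_{++}(x,x)=v_0-c_B\,\boldsymbol\sigma\cdot\mathbf B(x),\qquad c_B>0, \tag{3}$$

with $v_0$ a constant. As in [3], $B_k$ is the traceless part of $(\Omega-\Omega^\dagger)/8i$, where $\Omega$ is the sum of the four plaquettes at $x$ normal to direction $k$. Quark fields vanish before the source time $t=0$. We define the chromomagnetic moment

$$\mu=\epsilon c_B/(1-\nu).$$

The isotropic clover action has $\nu=0$, $\lambda=2\kappa$, $\epsilon=\kappa$ and $\mu=\kappa c_{SW}$. Actions of the D234 type [13], with their spatial and clover terms scaled by $\epsilon$, have $\nu\ne0$. The condition $|\nu|<1$ says that a quark at rest is lighter than its ghost. All estimates below are uniform when $\lambda$ and $|\nu|$ stay away from 1.

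**Theorem.** *Fix $L$, an action (1) and three valence flavours (2). There is an $\epsilon_0>0$ such that the following holds for $0<\epsilon_1,\epsilon_2,\epsilon_3<\epsilon_0$, with $\epsilon=\max\epsilon_i$.*

*(a) Every zero-momentum correlator of gauge invariant three-quark operators on a time slice equals $Z_{\rm out}e^{-Mt}Z_{\rm in}$, up to a term which decays faster than all modes of $e^{-Mt}$. The $8\times8$ spin matrix $M$ does not depend on the operators. It has the form*

$$M=M_0+\sum_{i<j}J_{ij}\,\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j+J_0\,\boldsymbol\sigma_1\cdot(\boldsymbol\sigma_2\times\boldsymbol\sigma_3), \tag{4}$$

$$J_{ij}=K\mu_i\mu_j\,[1+O(\epsilon)],\qquad J_0=O(\epsilon_1\epsilon_2\epsilon_3), \tag{5}$$

$$K=\frac16\sum_{t=-\infty}^{\infty}\langle{\rm tr}\,B_3(x,t)B_3(x,0)\rangle. \tag{6}$$

*(b) $K\ge K_0$, where $K_0>0$ does not depend on $L$.*

*(c) The spin-3/2 level lies strictly above both spin-1/2 levels. Both splittings are given to relative accuracy $O(\epsilon)$ by setting $J_{ij}=K\mu_i\mu_j$ and $J_0=0$.*

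*(d) For the quenched plaquette action, $\epsilon_0$ and the error constants depend on $L$ only through a lower bound on the mass gap of the pure gauge theory.*

Spins 3/2 and 1/2 stand for the cubic representations $H$ and $G_1$, and masses are the real parts of the eigenvalues of $M$.

Table 1 lists the consequences for singly and doubly charmed flavour content. At leading order the two kinds of baryon have equal splittings, which are 3/4 of the corresponding meson splitting. For doubly heavy baryons this factor is familiar from diquark symmetry [14], and in the quark model it follows if the contact probabilities are assumed equal [3]. The simulation of [2] was not done at small $\epsilon$, but its results follow the pattern roughly.

**Table 1.** Splittings up to a factor $1+O(\epsilon)$, with $q=u,d$. The last column is taken from [2] and is in MeV.

| | This work | Simulation [2] |
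|---|---|---|
| $\Sigma_c^*-\Sigma_c$ | $6K\mu_q\mu_c$ | 91(25) |
| $\Xi_{cc}^*-\Xi_{cc}$ | $6K\mu_q\mu_c$ | 84(13) |
| $\frac34(D^*-D)$ | $6K\mu_q\mu_c$ | 102(5) |
| $\Omega_c^*-\Omega_c$ | $6K\mu_s\mu_c$ | 94(10) |
| $\Omega_{cc}^*-\Omega_{cc}$ | $6K\mu_s\mu_c$ | 78(7) |
| $\frac34(D_s^*-D_s)$ | $6K\mu_s\mu_c$ | 92(3) |
| $\Xi_c^*-\Xi_c'$ | $\delta_-$ of Eq. (17) | 94(13) |

The proof begins by writing the quark propagator as a product of one-step matrices. Choose $\theta<1$ larger than $\sqrt r$ and than all the $\lambda_i$. Let $G^s$ be the inverse of $D$ restricted to times $t\ge s$. At $\epsilon=0$ it is a product of two geometric series, and after conjugation by $\theta^{\pm t}$ its norm is at most $(1-\lambda/\theta)^{-2}$. Since $V$ commutes with these weights, the Neumann series in $\epsilon$ converges in the weighted norms for small complex $\epsilon$, uniformly in the gauge field and in $L$. Blocks of $G^s$ joining time regions a distance $n$ apart are thus $O(\theta^n)$. This is the Combes–Thomas argument [15].

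Let $\psi$ be the solution for a source at $t=0$, and put $u_t=\lambda^{-t}P_+\psi(t)$. On $t\ge s\ge1$, $\psi$ solves the restricted equation, with sources at times $s$ and $s+1$ supplied by the forward hops. Therefore

$$u_s=G^s_{++}(s,s)\,[(1+\nu)u_{s-1}-\nu u_{s-2}]-\lambda\nu\,G^s_{++}(s,s+1)\,u_{s-1}. \tag{7}$$

The lower components of $\psi(s)$ are obtained in the same way from $G^s_{-+}$.

Write $\omega=(X_{-2},X_{-1},\dots)$ for a gauge field history, and let $\tau$ delete its first slice. For the pair $w_s=(u_s,u_{s-1})$, Eq. (7) reads $w_s=A(\tau^s\omega)\,w_{s-1}$. By the resolvent identity, changing the links after time $s+n$ changes the blocks in (7) by $O(\epsilon\theta^{2n})$. Setting the later links to one and telescoping gives

$$A=A^0+\sum_{n\ge0}A^{[n]},\qquad A^0=\begin{pmatrix}1+\nu&-\nu\\1&0\end{pmatrix},\qquad \sup\|A^{[n]}\|=O(\epsilon\theta^{2n}). \tag{8}$$

Here $A^{[n]}$ is analytic in $\epsilon$ and depends on the first $n+1$ slices only. The eigenvalues of $A^0$ are 1 and $\nu$.

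Next we average over the gauge field one slice at a time. Let $(\mathcal Lf)(\omega')$ be the conditional mean of $f(\omega)$ given $\tau\omega=\omega'$. For functions with values in the three-quark space, define

$$\mathcal L_\epsilon f=\mathcal L\,[(A_1\otimes A_2\otimes A_3)f],$$

where the subscripts label the quarks. The quarks are treated as distinguishable, since identical flavours only restrict the source to an antisymmetric subspace. Repeated use of $\langle(g\circ\tau)f\rangle=\langle g\,\mathcal Lf\rangle$ puts any correlator in the form

$$C(t)=(\lambda_1\lambda_2\lambda_3)^t\,\langle f_{\rm out}\,\mathcal L_\epsilon^{\,t-1}f_{\rm in}\rangle. \tag{9}$$

Only $f_{\rm in}$ and $f_{\rm out}$ depend on the interpolating operators. Like $A$, they are analytic in the $\epsilon_i$ and depend exponentially weakly on distant slices.

The operator $\mathcal L$ has a spectral gap at every coupling, by the following classical argument [10]. Let ${\rm var}_nf$ be the supremum of $|f(\omega)-f(\omega')|$ over histories which share their first $n$ slices. Put

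$$|f|_\theta=\sup_{n\ge0}\theta^{-n}{\rm var}_nf,\qquad \|f\|=\sup|f|+|f|_\theta.$$

The terms of (1) which join the past of a cut to slices more than $n$ steps beyond it sum to $O(L^3\theta^n)$. So if two futures share their first $n$ slices, the conditional densities of the past differ by a factor between $e^{-a\theta^n}$ and $e^{a\theta^n}$, for some $a=a(C_0,r,L)>0$. This bound survives integration over any part of the past, and also the infinite-time limit. It follows that

$${\rm var}_n\,\mathcal L^kf\le(1-e^{-a\theta^n})\,{\rm var}_0f+{\rm var}_{n+k}f.$$

In particular,

$${\rm var}_0\,\mathcal L^kf\le(1-e^{-a})\,{\rm var}_0f+\theta^k|f|_\theta,\qquad |\mathcal L^kf|_\theta\le a\,{\rm var}_0f+\theta^k|f|_\theta.$$

For large $k$, $\mathcal L^k$ therefore contracts the seminorm ${\rm var}_0f+(e^{-a}/2a)|f|_\theta$ by the factor $1-e^{-a}/2$. Since $\mathcal L$ preserves averages,

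$$\|\mathcal L^kf-\langle f\rangle\|\le{\rm const}\,\rho^k\|f\|,\qquad\rho<1. \tag{10}$$

The masses can now be identified. We restrict $\mathcal L_\epsilon$ to functions which are covariant under spatial translations and time-independent gauge transformations. This closed invariant subspace contains $f_{\rm in}$. By (8) and (10), $\mathcal L_0^k$ converges exponentially to a projector $\Pi_0$, which averages $f$ and selects the eigenvalue 1 of each $A^0$.

The average of a covariant function is an invariant vector. Invariance under the centre of SU(3) at each site forces all three quarks onto one site. The remaining symmetries fix the colour wave function $\varepsilon^{abc}$ and zero momentum. The range of $\Pi_0$ thus consists of the eight spin states.

By (8), $\mathcal L_\epsilon$ is analytic in $(\epsilon_1,\epsilon_2,\epsilon_3)$ and $\|\mathcal L_\epsilon-\mathcal L_0\|=O(\epsilon)$. An isolated eigenvalue group of an analytic family of bounded operators has an analytic spectral projector of constant rank [16]. Call this projector $\Pi_\epsilon$. For small $\epsilon$ the rest of the spectrum stays in a fixed disc of radius less than one. Define the analytic matrix $R=1+O(\epsilon)$ on the spin states, and then $M$, by

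$$\mathcal L_\epsilon\Pi_\epsilon\Pi_0=\Pi_\epsilon\Pi_0R,\qquad M=-\ln(\lambda_1\lambda_2\lambda_3)-\ln R. \tag{11}$$

Inserting $\Pi_\epsilon$ in (9) gives the form of the correlator stated in (a). In particular, the heavy quark operators of [1] and the nucleon-like operators of [2] give the same masses for the levels to which they couple.

The matrix $M$ commutes with the cubic group, under which the spin states form $H\oplus G_1\oplus G_1$. The commutant has dimension five and is spanned by the five matrices in (4). If $\epsilon_i=0$, the spin of quark $i$ commutes with $\mathcal L_\epsilon$, so all terms of (4) containing $\boldsymbol\sigma_i$ vanish. Hence $J_{ij}$ is divisible by $\epsilon_i\epsilon_j$ as an analytic function, and $J_0$ is divisible by $\epsilon_1\epsilon_2\epsilon_3$. This is why the error in (5) is a relative one, however unequal the quark masses are.

To find the leading coefficient, let $\hat C(t)$ be the $8\times8$ correlator of the local upper-component operators $\varepsilon^{abc}\psi_{1a}\psi_{2b}\psi_{3c}$, divided by its value at $\epsilon=0$. The symmetry argument just given applies also to $\hat C(t)$ and to its overlap matrices. All their terms linear in the $\epsilon_i$ are therefore spin independent. The coefficient of $\epsilon_1\epsilon_2\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2$ in $\hat C(t)$ is then

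$$-t\,\frac{\partial^2J_{12}}{\partial\epsilon_1\partial\epsilon_2}\Big|_{0}+O(1). \tag{12}$$

The same coefficient can be calculated directly with $\epsilon_3=0$. The third quark is static, so the source and sink are at the same site $x$. The rescaled free propagator is $h(t)=1+\nu+\dots+\nu^t$, and its first-order correction is $-\epsilon\sum_{s=0}^th(t-s)V_{++}(s)h(s)$. By (3), the spin-dependent on-site part of this correction, divided by $h(t)$, is

$$\mu\,\boldsymbol\sigma\cdot[\mathbf F(t)+O(1)],\qquad \mathbf F(t)=\sum_{s=0}^t\mathbf B(x,s).$$

The $O(1)$ term comes from the two ends of the sum and is traceless. For colour matrices $Y$ and $Y'$ one has

$$\tfrac16\,\varepsilon^{abc}\varepsilon^{a'b'c}\,Y_{aa'}Y'_{bb'}=\tfrac16\,({\rm tr}\,Y\,{\rm tr}\,Y'-{\rm tr}\,YY'). \tag{13}$$

The first term vanishes because $\mathbf B$ is traceless, and this fixes the sign. Cubic symmetry gives $\langle{\rm tr}\,F_kF_l\rangle=\delta_{kl}N(t)$, with $N(t)=\langle{\rm tr}\,F_3(t)^2\rangle$. The term in question is therefore

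$$-\tfrac16\,\mu_1\mu_2\,\boldsymbol\sigma_1\cdot\boldsymbol\sigma_2\,\big[N(t)+O(1+\sqrt{N(t)})\big]. \tag{14}$$

Gauge invariance gives $\langle\mathbf B\rangle=0$, so by (10) the sum (6) converges absolutely and $N(t)/t\to6K$. Comparing (12) and (14) gives (5) and completes the proof of (a).

Since $N(t)$ is a variance, $K\ge0$. To prove (b) we must exclude cancellations between different times. Write $B(s)=B_3(x,s)$, and choose a link $\ell_s$ which belongs to just one of its four plaquettes, in the same position for every $s$. Let $Y_s$ be $B(s)$ minus its conditional mean given all links other than $\ell_s$.

By (1), the conditional density of $\ell_s$ relative to Haar measure is at least $e^{-k_1}$, with $k_1$ independent of $L$. For Haar distributed $U$, the averages of $U$, ${\rm tr}\,U^2$ and $({\rm tr}\,U)^2$ vanish, and that of $|{\rm tr}\,U|^2$ is 1. The traceless part of $(U-U^\dagger)/8i$ then has variance $(\frac32-\frac16)/16=\frac1{12}$ in the trace inner product. A variance is a minimal mean square deviation, so

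$$v\equiv\langle{\rm tr}\,Y_s^2\rangle\ge e^{-k_1}/12. \tag{15}$$

For $s'\ne s$ the field $B(s')$ does not contain $\ell_s$, and hence $\langle{\rm tr}\,Y_sB(s')\rangle=v\,\delta_{ss'}$.

The terms of (1) which contain both $\ell_s$ and $\ell_{s'}$ sum to $O(\theta^{|s-s'|})$, uniformly in $L$. Thus $Y_{s'}$ differs by that order from a function independent of $\ell_s$, and any such function is orthogonal to $Y_s$. Summing over $s$ and $s'$ from 0 to $t$ gives $\langle{\rm tr}(\sum_sY_s)^2\rangle\le k_2(t+1)$, with $k_2$ independent of $L$. The Cauchy–Schwarz inequality now yields

$$v^2(t+1)^2=\Big\langle{\rm tr}\,F_3(t)\sum_{s=0}^tY_s\Big\rangle^2\le k_2\,(t+1)\,N(t). \tag{16}$$

Therefore $N(t)\ge6K_0(t+1)$ with $K_0=e^{-2k_1}/(864\,k_2)$, which proves (b).

As an example, take the quenched theory at $\beta=0$. Different times and different plaquettes are uncorrelated, so $K=\frac16\cdot\frac4{12}=\frac1{18}$. Degenerate clover quarks then have the splitting $\frac13\kappa^2c_{SW}^2[1+O(\kappa)]$, four orders lower in $\kappa$ than for the unimproved quarks of [9].

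Part (c) follows by diagonalizing (4). Put $\Sigma=J_{12}+J_{13}+J_{23}$. The spin-3/2 eigenvalue is $M_0+\Sigma$. On the two spin-1/2 multiplets, the exchange operators $(1+\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j)/2$ act as Pauli matrices along three coplanar directions $120^\circ$ apart. The triple product acts as $2\sqrt3$ times the Pauli matrix normal to that plane. The two differences $\delta_\pm=M_{3/2}-M_{1/2}$ therefore satisfy

$$\delta_++\delta_-=4\Sigma,\qquad \delta_+\delta_-=12\,(J_{12}J_{13}+J_{12}J_{23}+J_{13}J_{23}-J_0^2). \tag{17}$$

With the leading values of the couplings, $M-M_0$ is Hermitian, both differences are positive, and the larger one obeys $\delta_+\ge2\Sigma$. By (5) the corrections to this matrix have norm $O(\epsilon|\Sigma|)$, so they change $\delta_+$ by a factor $1+O(\epsilon)$. The product in (17) also changes by such a factor, because its three leading terms are positive and $J_0^2$ is smaller by $O(\epsilon^2)$. The same is then true of $\delta_-$, which proves (c).

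When quarks 1 and 2 are degenerate and have total spin 1, the splitting is $6J_{13}$. This gives the baryon entries of Table 1. For flavour nonsinglet mesons the proof is the same, with two factors in $\mathcal L_\epsilon$. The antiquark moves in the conjugate gauge field, so that $\mathbf B\to-\mathbf B^T$, and the colour factor $-\frac16$ in (13) becomes $-\frac13$. The vector-pseudoscalar splitting is then $8K\mu_1\mu_2[1+O(\epsilon)]$.

The volume has entered only through the constants in (10). For the quenched plaquette action a different norm removes most of this dependence. The slices $X_t$ then form a reversible Markov chain. Let its transition operator $\mathcal P$ have norm $e^{-\gamma}$ on square-integrable functions of mean zero. Define

$$\|f\|'=\inf\sum_{n\ge0}\theta^{-n}\langle|f_n|^2\rangle^{1/2},$$

where the infimum is over decompositions $f=\sum f_n$ with $f_n$ depending on the first $n+1$ slices. By (8), $\mathcal L_\epsilon-\mathcal L_0$ is analytic and $O(\epsilon)$ in this norm, uniformly in $L$. Each application of $\mathcal L$ shortens $f_n$ by one slice without increasing its mean square. Once a single slice is left, $\mathcal L$ acts as $\mathcal P$. Thus (10) holds in the new norm with constant 1 and $\rho=\max(\theta,e^{-\gamma})$.

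On gauge invariant functions, $\mathcal P$ is equivalent to the normalized transfer matrix, and its gap is the mass gap. The other sectors are handled as in the perimeter bound of Simon and Yaffe [17]. Suppose that $f$ belongs to an irreducible multiplet of the local gauge group which is nontrivial at some site. Without gauge fixing, $\langle\bar f\,\mathcal P^kf\rangle$ contains a line of $k$ temporal links at that site, in the corresponding representation.

Given all other links, these $k$ links are independent. Each lies in six plaquettes, so its density is at least $e^{-9\beta}$. The Haar mean of the representation matrix vanishes, so its conditional mean has norm at most $1-e^{-9\beta}$. Hence $\langle\bar f\,\mathcal P^kf\rangle=O((1-e^{-9\beta})^k)$. As $\mathcal P$ is self-adjoint, its norm on all these sectors is at most $1-e^{-9\beta}$, whatever $L$ is. This proves (d).

A volume-independent mass gap is known at small $\beta$ [18], so there the whole theorem is uniform in $L$. At general $\beta$ such a gap remains an open problem [19].

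Without assuming a gap, one can still compare correlators at finite times, uniformly in $L$ and for every action (1). Let quarks 1 and 2 be degenerate and have total spin 1. There are positive constants $t_0$ and $k_3$, independent of $L$, such that

$$\left|\frac{\hat C_{1/2}(t)}{\hat C_{3/2}(t)}\right|\ge1+3K_0\,\mu_1\mu_3\,t\qquad\text{for}\quad t_0\le t\le k_3\,\epsilon^{-1/2}. \tag{18}$$

Indeed, (8) shows that $\hat C(t)$ is analytic and uniformly bounded for $|\epsilon_i|\le{\rm const}/t$. Let $j$ be its coefficient of $\boldsymbol\sigma_1\cdot\boldsymbol\sigma_3$. Since $j$ is divisible by $\epsilon_1\epsilon_3$, Cauchy's estimate shows that it is given by the analogue of (14) up to $O(\epsilon_1\epsilon_3\,\epsilon t^3)$. The ratio in (18) equals $1-6j\,[1+O(\epsilon t)]$, and the bound follows from $N(t)\ge6K_0(t+1)$.

Any of the quarks may instead be described by lattice NRQCD [20], with the same clover field $\mathbf B$. The evolution equation then supplies the one-step matrix directly. It is a polynomial in $\epsilon=1/2m_Q$, it involves only neighbouring slices, and it equals one at $\epsilon=0$. Thus (8) holds with $A^0=1$, and the factor $\lambda$ for this quark is absent from (9) and (11). The first-order on-site term is again (3). Sharing it between two adjacent times changes only the $O(1)$ end terms in (14).

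The theorem therefore holds with $\mu=c_B/2m_Q$ and the same $K$. When the moments are matched, NRQCD and D234 quarks give the same hyperfine splittings up to a factor $1+O(\epsilon)$. This is the heavy quark counterpart of the agreement observed numerically in [2].

In summary, the positive sign of the baryon hyperfine splittings, their independence of the interpolating operators, and the agreement of relativistic and nonrelativistic quarks have been proved for heavy valence quarks. The proof holds at every gauge coupling, for all ratios of the valence masses, and with or without light sea quarks. Its main limitation is that all three valence quarks must be heavy in lattice units. We have not evaluated $\epsilon_0$ or taken a continuum limit, so the values of the splittings at physical quark masses still rest on simulations such as [4,5].
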